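\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mb}{\overline{\mathcal{M}}}

\title[Analyticity of the ancestors for Landau--Ginzburg orbifolds]
{Analyticity of the total ancestor potential for Landau--Ginzburg orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Milanov proved that Givental's total ancestor potential of an isolated
singularity extends analytically through the caustic. We prove this for a
singularity with a finite symmetry group, twisted sectors included, whenever
an invariant Morse deformation exists. The result holds for the classes on the
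moduli space of curves and on the whole orbifold Frobenius manifold. The
equivariant caustic need not be generically of type $A_2$, so the known proofs
do not apply. We embed the singularity in a deformation of a permutation
orbifold instead.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Givental's formula \cite{G1,G2} attaches higher genus invariants to a
semi-simple point of a Frobenius manifold. By Teleman's theorem \cite{Te} it
computes every semi-simple cohomological field theory (CohFT). The individual
terms of the formula have poles along the caustic, that is, the locus of
non-semisimple points. In Gromov--Witten theory these poles must cancel, since
the invariants have an independent definition. In singularity theory the
formula is the definition, and the cancellation was conjectured in \cite{G3}.
Milanov \cite{M} proved it. Janda \cite{J} then obtained the cancellation for
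the classes on $\Mb_{g,n}$, near a point of type $A_2$ of any generically
semi-simple Frobenius manifold.

Mirror symmetry requires more general B-models, namely \emph{Landau--Ginzburg
orbifolds}, which are singularities with a finite group of symmetries. Their
state spaces and products were studied in \cite{Ka,PV,BTW,Sh}, and their genus
0 theory, for invertible polynomials and diagonal groups, in \cite{HLL,Tu}.
Givental's formula is used for diagonal orbifolds of $x^p+y^q$ in \cite{XY}.
This paper solves the extension problem for all orbifolds that have an
invariant Morse deformation.

Let a finite group $G$ act linearly on $V=\C^m$ with determinant 1, not
necessarily faithfully. Let $f\in\cO_{V,0}$ be an invariant germ with an
isolated critical point. Let $F(t,x)$, $t\in B$, be any invariant deformation
of $f$, and let $\omega$ be any invariant holomorphic volume form, possibly
depending on $t$. The orbifold state spaces
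\[
H_t=\Big(\bigoplus_{\gamma\in G}\Omega^{\rm top}_{V^\gamma}\big/
dF(t,\cdot)\wedge\Omega^{{\rm top}-1}_{V^\gamma}\Big)^G
\]
form a vector bundle on $B$. Denote by $B_{ss}$ the set of $t$ for which all
critical points of $F(t,\cdot)$ are non-degenerate. For such $t$ the space
$H_t$ is a semi-simple Frobenius algebra. Given a \emph{splitting} of the
Brieskorn lattice (Definition \ref{splitting}), the oscillatory integrals on
the fixed loci $V^\gamma$ provide an $R$-matrix. Givental's formula then yields
classes
\[
\Omega^t_{g,n}\colon H_t^{\otimes n}\to H^*(\Mb_{g,n};\C),\qquad t\in B_{ss},
\]
and a total ancestor potential $\A_t(\hbar;\mathbf t)$ (see Section
\ref{sec:anc}).

\begin{theorem}\label{t1}
Suppose that $B_{ss}\neq\emptyset$. For every $\omega$ and every splitting, the
classes $\Omega^t_{g,n}$ extend analytically to all $t\in B$. In particular
they form a CohFT with unit at every point, and the coefficients of $\A_t$ are
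analytic on $B$.
\end{theorem}

The space $B$ contains only untwisted deformations. To include the twisted ones
we use \emph{primitive} splittings, which play the role of primitive forms and
exist for a suitable $\omega$ (Lemma \ref{prim}).

\begin{theorem}\label{t2}
Suppose in addition that the splitting is primitive. There is a neighborhood
$U$ of $0$ in $H_0$, independent of $g$ and $n$, on which the series
\begin{equation}\label{shift}
\widetilde\Omega^\tau_{g,n}(a_1,\dots,a_n)=\sum_{k\ge0}\frac1{k!}\,
\pi_{*}\Omega^{0}_{g,n+k}(a_1,\dots,a_n,\tau,\dots,\tau)
\end{equation}
converge, where $\pi$ forgets the last $k$ points. They make $U$ a generically
semi-simple Frobenius manifold, and $\Omega^t=\widetilde\Omega^{\tau(t)}$ for a
holomorphic germ $\tau\colon(B,0)\to(U,0)$. The total ancestor potential of
$\widetilde\Omega^\tau$, which is given by Givental's formula at the
semi-simple points, is analytic on all of $U$.
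\end{theorem}

An Euler field is not part of our definition of a Frobenius manifold. For $G=1$,
a miniversal $F$ and a primitive form, Theorem \ref{t1} gives the main theorem
of \cite{M}, in the form for classes that follows from \cite{J}.

A deformation with $B_{ss}\ne\emptyset$ exists if and only if $V$ has an
invariant non-degenerate quadratic form. Sufficiency is a theorem of Roberts
\cite{Ro}. For necessity, note that $F(t,\cdot)$ has a critical point in $V^G$
and take the Hessian there. Thus Theorem \ref{t1} covers every invariant
isolated singularity of every finite subgroup of $SO(m)$. A subgroup of $O(m)$
is treated by adding to $f$ the square of a variable on which it acts by the
determinant. For the remaining actions, such as the one defining the mirror
quintic, Givental's formula applies at no point of $B$, and we prove nothing
about them.

The proof in \cite{M} reduces to points of type $A_2$ by Hartogs' theorem. This
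reduction fails for orbifolds. For example, let $f=x_1^4+\dots+x_m^4$ with
$m\geq3$, and let $G$ be the rotation group of the cube. The invariants of
degree less than 4 are spanned by $1$ and $\sum x_i^2$. On the hypersurface in
$B$ where the coefficient of $\sum x_i^2$ vanishes, all $3^m$ critical points
coincide.

Our proof does not examine the components of the caustic. We show that the
classes are analytic near a point as soon as they are analytic along one disc
through it that meets $B_{ss}$. For a sum of $A_{r-1}$-singularities permuted by
$G$ there is such a disc: along it the classes come from Witten's $r$-spin class
on admissible covers. Finally, up to stabilization, every invariant singularity
occurs in a small deformation of such a sum. For $G=1$ this proves Milanov's
theorem without the Eynard--Orantin recursion and without Hertling's genus 1
theorem.

Deducing analyticity from one special point is an idea of Milanov--Ruan
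\cite[Lemma 3.2]{MR}. The relation between permutation orbifolds and covers is
well known \cite{LS,Co}, and we use it in the framework of \cite{JKK}. There is
also a categorical construction of numerical higher genus invariants that needs
no semi-simplicity \cite{CT}. It is compared with Givental's formula for
products of Clifford algebras in \cite{HY}. We make no use of it.

\section{Frobenius algebras of Landau--Ginzburg orbifolds}

Fix a $G$-invariant Milnor representative $X\to B$ of $F$ (see \cite{AGV}), with
$B$ a small ball. We assume that $B_{ss}\ne\emptyset$. Then the caustic
$B\setminus B_{ss}$ is a hypersurface or is empty.

\subsection{The Brieskorn lattice}
For $\gamma\in G$ write $V=V^\gamma\oplus N_\gamma$, where
$N_\gamma=(1-\gamma)V$. The critical points of $F(t,\cdot)|_{V^\gamma}$ are the
critical points of $F(t,\cdot)$ fixed by $\gamma$. Let $\cH_\gamma$ be the top
cohomology of the complex
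$(\Omega^\bullet_{X^\gamma/B}[[z]],\,zd-dF\wedge)$, pushed forward to $B$. This
is the completed Brieskorn lattice of $F|_{V^\gamma}$. It is a free
$\cO_B[[z]]$-module of finite rank and is compatible with base change. Near any
$t_0\in B$ it is the direct sum of the lattices of the critical points over
$t_0$. The Gauss--Manin connection is given by
$z\nabla_v[\alpha]=[z\,v(\alpha)-v(F)\alpha]$.

An element $\delta\in G$ maps $\cH_\gamma$ to $\cH_{\delta\gamma\delta^{-1}}$.
Put
\[
\cH=\Big(\bigoplus_\gamma\cH_\gamma\Big)^G,\qquad H=\cH/z\cH,\qquad
\mu=\operatorname{rk}H,
\]
and let $\zeta\in H$ be the class of $\omega$ in the sector $\gamma=1$.

\subsection{The Frobenius algebra}
Let $t\in B_{ss}$ and let $p$ be a critical point, with stabilizer $G_p$ and
Hessian form $q_p$. Denote by $\Delta_p$ the determinant of $q_p$ in a basis of
$\omega(p)$-volume 1. Every $\gamma\in G_p$ acts by an element of $SO(q_p)$.
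Hence $N_\gamma$ is an orthogonal sum of planes with orthonormal bases
$v_j,v'_j$, which $\gamma$ rotates by angles $\vartheta_j\notin2\pi\mathbb Z$.
The two lifts of $\gamma$ to the spin group in the Clifford algebra
$\mathrm{Cl}(q_p)$ are
\begin{equation}\label{lift}
\tilde\gamma=\pm\prod_j\Big(\cos\frac{\vartheta_j}2-
\sin\frac{\vartheta_j}2\,v_jv'_j\Big).
\end{equation}
The line $\C\tilde\gamma$ consists of the even elements $c$ with
$cv=\gamma(v)c$ for all $v\in V$. We identify it with $\det N_\gamma$ by taking
the term of top degree. Clifford multiplication makes
\[
A_p=\bigoplus_{\gamma\in G_p}\det N_\gamma
\]
a twisted group algebra of $G_p$. The natural action of $\gamma\in G_p$ on it is
conjugation by $\tilde\gamma$, so $A_p^{G_p}$ is the center of $A_p$. Define a
Frobenius algebra with trace $\theta$ by
\[
A_t=\Big(\bigoplus_pA_p\Big)^G,\qquad
\theta(a)=\frac1{|G|}\sum_p\frac{a_{p,1}}{\Delta_p}.
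\]
This is the algebra dictated by equivariant matrix factorizations. At a Morse
point these are the graded modules over
$\mathrm{Cl}(q_p)\rtimes G_p\cong \mathrm{Cl}(q_p)\otimes A_p$.

The algebra $A_t$ is semi-simple. Its primitive idempotents are labelled by
pairs $i=(p,\rho)$. Here $p$ represents an orbit, and $\rho$ is an irreducible
representation of the spin double cover of $G_p$ in which $-1$ acts by $-1$. As
for ordinary group algebras (cf.\ \cite{JK}),
\begin{equation}\label{idem}
(\pi_i)_p=\frac{\dim\rho}{|G_p|}\sum_{\gamma\in G_p}
\chi_\rho(\tilde\gamma^{-1})\,\tilde\gamma,\qquad
\theta(\pi_i)=\frac{(\dim\rho)^2}{|G_p|^2\,\Delta_p}.
\end{equation}
Put $u_i=F(t,p)$.

\subsection{Stationary phase asymptotic}
Let $k=\dim V^\gamma$, and let $\nu_{p,\gamma}$ be one of the two unit volume
forms of $q_p|_{V^\gamma}$. For a top form $\alpha$ on $V^\gamma$, write the
formal Gaussian expansion at $p$ as
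\begin{equation}\label{sp}
\int e^{-F/z}\alpha\ \sim\ (2\pi z)^{k/2}e^{-F(t,p)/z}\,
\frac{I_p(\alpha)}{\nu_{p,\gamma}},\qquad
I_p(\alpha)=\alpha(p)+O(z)\in\det(V^\gamma)^*[[z]].
\end{equation}
It depends only on the class of $\alpha$ in $\cH_\gamma$. The contraction
$\xi\mapsto\iota_\xi\,\omega(p)$ identifies $\det N_\gamma$ with
$\det(V^\gamma)^*$. The $I_p$ therefore define a map
\[
\Phi\colon\cH_t\to A_t[[z]].
\]
It is an isomorphism, because it is one modulo $z$. Its reduction identifies
$H_t$ with $A_t$ and sends $\zeta$ to the unit. Locally on $B_{ss}$ put
\[
\epsilon_i=\Phi^{-1}\big(\pi_i/\sqrt{\theta(\pi_i)}\big),\qquad
K(\alpha,\beta)=\theta\big(\Phi(\alpha)(-z)\cdot\Phi(\beta)(z)\big).
\]
We call $\epsilon_1,\dots,\epsilon_\mu$ the \emph{canonical frame}. It is
$K$-orthonormal and is defined up to order and signs.

\begin{lemma}\label{frame}
The canonical frame does not depend on $\omega$, and
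$z\nabla\epsilon_i=-du_i\,\epsilon_i$. The pairing $K$ extends analytically to
$B$, and $\eta=K|_{z=0}$ is non-degenerate on $H$.
\end{lemma}
\begin{proof}
Since $\sqrt{\Delta_p}\,\omega(p)=\nu_{p,1}$, formula \eqref{idem} gives
\begin{equation}\label{eps}
I_p(\epsilon_{i,\gamma})=\chi_\rho(\tilde\gamma^{-1})\,
\iota_{\tilde\gamma}\,\nu_{p,1},\qquad i=(p,\rho),\quad\gamma\in G_p.
\end{equation}
This does not involve $\omega$. By \eqref{lift} it is a locally constant
multiple of $\nu_{p,\gamma}$. The differential equation follows by
differentiating \eqref{sp}.

From $\tilde\gamma\tilde\gamma^{-1}=1$ and \eqref{lift} we also get
\[
K(\alpha,\beta)=\frac1{|G|}\sum_\gamma
\frac{(-4)^{\dim N_\gamma/2}}{\det(1-\gamma|_{N_\gamma})}
\sum_{p\in V^\gamma}
\frac{I_p(\alpha_\gamma)(-z)\,I_p(\beta_{\gamma^{-1}})(z)}{\nu_{p,\gamma}^2}.
\]
The inner sum is K.~Saito's higher residue pairing of $F|_{V^\gamma}$. It is
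analytic on $B$, and its constant term is the non-degenerate residue pairing
\cite{Sa,Ph}. An invariant non-degenerate pairing remains non-degenerate on the
invariants.
\end{proof}

\begin{definition}\label{splitting}
A \emph{splitting} is an $\cO_B$-linear section $\sigma\colon H\to\cH$ such that
$K(\sigma a,\sigma b)=\eta(a,b)$. It is \emph{primitive} if near $t=0$ there is
an orthonormal frame $e_a$ of $H$ such that
\begin{enumerate}
\item $z\nabla_v\sigma(e_a)\in\sigma(H)$ for all vector fields $v$;
\item the $\sigma(e_a)$ are classes of holomorphic forms independent of $z$;
\item $\zeta$ has constant coordinates.
\end{enumerate}
\end{definition}

Splittings exist. Lift an orthonormal frame of $H$ to $\cH$, and multiply the
lifts by the inverse square root of their Gram matrix, which is $1+O(z)$.

\begin{lemma}\label{prim}
After shrinking $X$ and $B$, there is an invariant volume form that admits a
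primitive splitting.
\end{lemma}
\begin{proof}
We use M.~Saito's construction of primitive forms (\cite{MS}, \cite[Chapters 10
and 11]{He}). The Deligne splitting of the mixed Hodge structure of an isolated
singularity gives a filtration opposite to the Hodge filtration. For every
deformation, this filtration determines a splitting with properties (1) and (2).
The flat sections of smallest spectral number form a line, whose non-zero
elements are classes of volume forms.

Apply this to each $F|_{V^\gamma}$, taking $\sigma(1)=1$ if $V^\gamma=0$. No
choices are involved, so the result is $G$-equivariant and restricts to the
invariants. For $\gamma=1$ the group preserves the distinguished line.
Evaluation at $x=0$ shows that it acts on this line as on $\det V^*$, that is,
trivially. Take for $\omega$ an invariant representative of a non-zero element
of the line.
\end{proof}

\section{Givental's formalism}

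\subsection{The total ancestor potential}\label{sec:anc}
Let $M(z)=\sum M_kz^k$ be a $\mu\times\mu$ matrix series with
$M(-z)^TM(z)=1$. Let $w\in\C^\mu[[z]]$ have components
$w_i(z)=w_i(0)\exp(\sum_{k\ge1}a_{ik}z^k)$, where $w_i(0)\ne0$. Put
\[
E(x,x')=\frac{1-M(x)M(x')^T}{x+x'},\qquad
\kappa(w_i)=w_i(0)^{-\kappa_0}\exp\Big(-\sum_{k\ge1}a_{ik}\kappa_k\Big),
\]
where $\kappa_0=2g-2+n$ on $\Mb_{g,n}$. Define
\begin{equation}\label{graph}
\Omega_{g,n}(a_1,\dots,a_n)=\sum_{\Gamma,\,i}\frac{1}{|\mathrm{Aut}\,\Gamma|}\,
\mathrm{gl}_{\Gamma*}\Big(\prod_{v}\kappa(w_{i(v)})
\prod_{j}\big(M(\psi_j)a_j\big)_{i(j)}
\prod_{(h,h')}E(\psi_h,\psi_{h'})_{i(h)i(h')}\Big).
\end{equation}
The sum is over the stable graphs $\Gamma$ and the colorings $i$ of their
vertices by $1,\dots,\mu$. The products are over the vertices, legs and edges,
and a leg or half-edge has the color of its vertex.

For $w=M\zeta$ with $\zeta\in\C^\mu$, this is Givental's formula with
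$R^{-1}=M_0^{-1}M$, written as in \cite{Te,PPZ}. We need two facts about it.
\begin{enumerate}
\item[(A)] It is a semi-simple CohFT with unit $\zeta$. Replacing $M$ by
$M{R'}^{-1}$, where $R'=1+O(z)$ is symplectic, applies to it the
unit-preserving action of $R'$. For fixed $(g,n)$ the result is polynomial in
$\zeta$, in the coefficients of $R'$, and in finitely many of the original
classes \cite[Section 2]{PPZ}.
\item[(B)] Every semi-simple CohFT with unit has this form for a unique $R$
\cite{Te}.
\end{enumerate}

Now fix a splitting $\sigma$ and an orthonormal frame $e_a$ of $H$, and write
\[
\sigma(e_a)=\sum_iM_{ia}(t,z)\,\epsilon_i .
\]
We define $\Omega^t$ by \eqref{graph} with $w=M\zeta$. The order and signs of
the $\epsilon_i$ do not affect the result, so $\Omega^t$ is analytic and
single-valued on $B_{ss}$. The \emph{total ancestor potential} is
\[
\A_t(\hbar;\mathbf t)=\exp\sum_{g,n}\frac{\hbar^{g-1}}{n!}\int_{\Mb_{g,n}}
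\Omega^t_{g,n}\big(\mathbf t(\psi_1),\dots,\mathbf t(\psi_n)\big).
\]
For $G=1$ and the splitting of a primitive form,
$M(-z)^Te^{\mathrm{diag}(u_i)/z}$ is the asymptotic solution $\Psi Re^{U/z}$ of
\cite{G1}. So in that case $\A_t$ is the potential studied in \cite{M}.

\subsection{Differential equations}
The next lemma is the computation behind the usual differential equation for
the $R$-matrix (cf.\ \cite{Te}). We prove it because no Frobenius manifold is
available yet.

\begin{lemma}\label{push}
Let $y\in\C^\mu[[z]]$. Let $D$ be the diagonal matrix with $Dw(0)=M_0y(0)$, and
put $C=M_0^TDM_0$. Then
$\pi_*\Omega_{g,n+1}(a_1,\dots,a_n,y(\psi_{n+1}))$ is the derivative of
\eqref{graph} in the direction
\begin{equation}\label{flow}
\delta M=\frac{DM-MC}z,\qquad \delta w=\frac{Dw-My}z .
\end{equation}
\end{lemma}
\begin{proof}
Since $C$ and $D$ are symmetric, \eqref{flow} preserves the condition
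$M(-z)^TM(z)=1$. A stable graph with $n+1$ legs arises from one with $n$ legs
in one of two ways. The last leg is attached either to an existing vertex, or to
a new trivalent vertex of genus 0 inserted in a leg or an edge.

Take first an existing vertex of color $i$, and write
$(My)_i/w_i=\sum d_kz^k$, so that $d_0=D_{ii}$. The relation
$\kappa_k=\pi^*\kappa_k+\psi_{n+1}^k$ gives
$\kappa(w_i)=\pi^*\kappa(w_i)/w_i(\psi_{n+1})$. The terms with $k\ge1$ therefore
multiply the vertex by $\sum_{k\geq1} d_k\kappa_{k-1}$, which is the effect of
$\delta w_i$. By the string equation, the term with $k=0$ replaces the series
$\phi(\psi)$ at one adjacent leg or half-edge by
$d_0(\phi(\psi)-\phi(0))/\psi$.

A new trivalent vertex contributes the matrix $D$. Hence the total change of a
leg factor is
\[
D\,\frac{M(x)-M_0}x+E(x,0)DM_0=\delta M(x).
\]
The total change of an edge factor $E=E(x,x')$ is
\[
D\,\frac{E-E(0,x')}x+\frac{E-E(x,0)}{x'}\,D+E(x,0)DE(0,x')
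=\frac{DE}x+\frac{ED}{x'}+\frac{Q-D}{xx'},
\]
where $Q=(1-xE(x,0))\,D\,(1-x'E(0,x'))=M(x)CM(x')^T$. On the other hand, with
$P=M(x)M(x')^T$ we have
\[
\delta E=-\frac1{x+x'}\Big(\frac{DP-Q}x+\frac{PD-Q}{x'}\Big).
\]
Substituting $P=1-(x+x')E$ shows that the two expressions agree.
\end{proof}

Fix bases of the spaces $H^*(\Mb_{g,n};\C)$. Let
$\mathcal S\subset\cO(B_{ss})$ be the $\cO(B)$-algebra generated by the
coordinates of all the classes $\Omega^t_{g,n}(e_{a_1},\dots,e_{a_n})$.

\begin{lemma}\label{closed}
The algebra $\mathcal S$ is preserved by every holomorphic vector field $v$ on
$B$.
\end{lemma}
\begin{proof}
Let $-C+zL(z)$ be the matrix of $z\nabla_v$ in the frame $\sigma(e_a)$. Both $C$
and $L$ are analytic on $B$. With $D=\mathrm{diag}(v(u_i))$, Lemma \ref{frame}
gives
\[
v(M)=\frac{DM-MC}z+ML.
\]
In particular $C=M_0^TDM_0$ and $L(-z)^T=-L(z)$. For $w=M\zeta$ we get
\[
v(w)=\frac{Dw-My}z,\qquad y=C\zeta-z\big(L\zeta+v(\zeta)\big).
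\]
So the derivative along $v$ is the sum of \eqref{flow} and of the variation
$\delta M=ML$, $\delta w=0$. In the second variation we differentiate either a
leg or an edge of \eqref{graph}, and in the latter case we cut that edge. By
Lemma \ref{push},
\begin{equation}\label{de}
\begin{split}
v(\Omega^t_{g,n})={}&\pi_*\Omega^t_{g,n+1}(\dots,y(\psi_{n+1}))
+\sum_j\Omega^t_{g,n}(\dots,L(\psi_j)a_j,\dots)\\
&-\sum_{\Gamma}\frac1{|\mathrm{Aut}\,\Gamma|}\,\mathrm{gl}_{\Gamma*}\,
\Omega^t_\Gamma\Big(\dots,\frac{L(\psi)+L(\psi')^T}{\psi+\psi'}\Big).
\end{split}
\end{equation}
Here $\Gamma$ runs over the graphs with one edge, and $\Omega^t_\Gamma$ is the
product of the classes $\Omega^t$ at the vertices. The coordinates of the
right-hand side belong to $\mathcal S$.
\end{proof}

\section{The ancestors at non-semisimple points}

We say that $\Omega$ \emph{extends at} $t_0\in B$ if all the classes
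$\Omega^t_{g,n}$ extend analytically to a common neighborhood of $t_0$. Two
splittings differ by a symplectic series $R'$ that is analytic on $B$. By (A),
the property is therefore independent of the splitting. It depends only on
$\cH$, the canonical frame, and $\zeta$.

\subsection{Extendable singularities}

\begin{lemma}\label{disc}
Let $Y\subset B$ be an embedded disc through $t_0$ with
$Y\setminus\{t_0\}\subset B_{ss}$. If the restriction of $\Omega$ to $Y$ extends
at $t_0$, then $\Omega$ extends at $t_0$.
\end{lemma}
\begin{proof}
Choose coordinates $(s,t')$ centered at $t_0$ with $Y=\{t'=0\}$. Choose radii
such that $\{|s|=\delta,\ |t'|\le\delta'\}\subset B_{ss}$. By assumption, every
$\phi\in\mathcal S$ restricts to a function on $Y$ that is analytic at $s=0$. By
Lemma \ref{closed} the same is true of all derivatives of $\phi$. Hence the
analytic functions
\[
t'\mapsto\oint_{|s|=\delta}\phi(s,t')\,s^k\,ds,\qquad k\ge0,
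\]
vanish to infinite order at $t'=0$, and so vanish identically. The Laurent
series of $\phi$ in $s$ is thus a power series. It defines an analytic function
on the polydisc, which agrees with $\phi$ near $|s|=\delta$. The two functions
agree on the whole complement of the caustic in the polydisc, because this
complement is connected.
\end{proof}

\begin{lemma}\label{sum}
Suppose that near $t_0$ we have $\cH=\cH'\oplus\cH''$, where each summand is
spanned over $B_{ss}$ by a part of the canonical frame. Then $\Omega$ extends at
$t_0$ if and only if the classes defined by both summands do.
\end{lemma}
\begin{proof}
Choose a splitting that respects the sum. Then $M$ and $E$ are block diagonal,
so $\Omega$ is the direct sum of the two theories. This proves the claim for
$n\ge1$. For $n=0$, apply the dilaton equation
$(2g-2)\Omega_{g,0}=\pi_*(\psi_1\Omega_{g,1}(\zeta))$ to each theory.
\end{proof}

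In particular, extension is a local property. Near $t_0$, the module $\cH$ is a
direct sum over the orbits of critical points $p$ of $F(t_0,\cdot)$. The summand
of $p$, with its frame and unit, is the one attached to the group $G_p$ and the
germ of $F$ at $(t_0,p)$.

\begin{definition}
The pair $(f,G)$ is \emph{extendable} if $\Omega$ extends at $0$ for some
invariant deformation with $B_{ss}\neq\emptyset$ and some invariant volume form.
\end{definition}

Our constructions use only the fixed loci and the tangent spaces at the critical
points. So this notion is invariant under equivariant changes of coordinates.

\begin{lemma}\label{indep}
If $(f,G)$ is extendable, then $\Omega$ extends at $0$ for every such
deformation and every invariant volume form.
\end{lemma}
\begin{proof}
Suppose that $\Omega$ extends for $(F,\omega)$, and let $(1+b)\omega$ be another
invariant volume form. We use that Givental's formula is rational in the dilaton
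shift (cf.\ \cite{CI}). Consider the forms $(1+sb)\omega$, with a splitting
independent of the new parameter $s$. By Lemma \ref{disc}, applied to a generic
disc in $B\times\{0\}$, the classes extend at $(t,s)=(0,0)$.

The matrix $M$ does not depend on $s$, the series $w$ is affine in $s$, and
$w_i(0)$ is proportional to $1+sb(p)$ for $i=(p,\rho)$. Put
$\mathcal N(t,s)=\prod_p(1+sb(p))$. This is the determinant of multiplication
by $1+sb$ on the Jacobi algebra of $F(t,\cdot)$. So it is analytic, and
$\mathcal N(t,1)\neq0$. By \eqref{graph}, $\mathcal N^k\Omega_{g,n}$ is a
polynomial in $s$ for large $k$. It is analytic near $(0,0)$, so its
coefficients are analytic near $t=0$. Setting $s=1$ proves the claim for
$(F,(1+b)\omega)$.

Now let $F'$ be another deformation, with base $B'$. We may use a constant
volume form. By Lemma \ref{disc}, the classes of the deformation $F+F'-f$ over
$B\times B'$ extend at $0$. Restrict them to $\{0\}\times B'$.
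\end{proof}

\begin{lemma}\label{ops}
Suppose that $f$ has an invariant deformation $F$ with $B_{ss}\ne\emptyset$.
Then $(f,G)$ is extendable in each of the following cases.
\begin{enumerate}
\item[(a)] $(cf,G)$ is extendable for some $c\in\C^*$.
\item[(b)] $(f+Q,G)$ is extendable, where $Q$ is a non-degenerate quadratic form
in new variables, on which $G$ acts through a homomorphism
$G\to\mathrm{Spin}(Q)$.
\item[(c)] $(f,\widehat G)$ is extendable, where $\widehat G\to G$ is a
surjection with kernel of order 2 and $\widehat G$ acts through $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{indep} we may use the deformations $cF$, $F+Q$ and $F$
respectively, with any volume forms.

(a) Substitute $z/c$ for $z$, and multiply $\cH_\gamma$ by
$(\sqrt c)^{\dim V^\gamma}$. This identifies the lattices of $F$ and $cF$, and
by \eqref{eps} it matches their canonical frames. If we use the volume form
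$(\sqrt c)^m\omega$ for $cF$, the only change in \eqref{graph} is that $M(z)$
becomes $M(z/c)$. This multiplies the component in $H^{2d}(\Mb_{g,n})$ by
$c^{-d}$.

(b) Let $\gamma'\in\mathrm{Spin}(Q)$ be the image of $\gamma$, and let $\nu'$ be
a unit volume form for the Hessian of $Q$. The maps
$\alpha\mapsto\alpha\wedge\iota_{\gamma'}\nu'$ identify the lattices
$\cH_\gamma$ of $F$ and $F+Q$ equivariantly. Under $\Phi$ they become the maps
$\tilde\gamma\mapsto\tilde\gamma\gamma'$. These are isomorphisms of the algebras
$A_p$, because $\gamma\mapsto\gamma'$ is a homomorphism and even elements of the
two Clifford algebras commute. They also preserve $\theta$. So the two theories
coincide.

(c) Multiplying the label of a sector by the non-trivial element of the kernel
defines an involution of the lattice of $\widehat G$. Its even part is the
lattice of $G$, embedded diagonally. By \eqref{eps}, the vector
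$\epsilon_{(p,\rho)}$ is even if $\rho$ is trivial on the kernel, and odd
otherwise. The even vectors form the canonical frame of $G$, and the even part
of the unit is the class of $\omega/2$. Apply Lemma \ref{sum}.
\end{proof}

\subsection{Permutation orbifolds}
Let $G$ act on a finite set $S$, and hence on $\C^S\oplus\C^S$, with
coordinates $x_s,y_s$.

\begin{theorem}\label{t3}
For every $r\ge3$ the pair $\big(\sum_{s\in S}(x_s^r+y_s^2),\,G\big)$ is
extendable.
\end{theorem}

The case where $G$ is trivial and $S$ is a point is known. The shifted Witten
$r$-spin class is a polynomial family of homogeneous CohFTs over the Frobenius
manifold of type $A_{r-1}$. By Teleman's theorem it equals Givental's classes at
the semi-simple points (see \cite{PPZ}). Differences of normalization are
covered by Lemmas \ref{indep} and \ref{ops}(a).

Put $h_\lambda=x^r-\lambda x+y^2$, take the volume form $dx\wedge dy$, and fix a
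splitting $\sigma$. By the known case we get a CohFT $\Lambda$ that is analytic
in $\lambda$ near $0$. Denote its state space by $W$. For $\lambda\ne0$, let $Z$
be the set of critical points of $h_\lambda$. Let $\pi_j$ and $\Delta_j$
$(j\in Z)$ be the idempotents and Hessians, and let $R$ be the $R$-matrix.

We now construct a CohFT on the space
\[
W_S=\Big(\bigoplus_\gamma W_\gamma\Big)^G,\qquad
W_\gamma=\bigotimes_{c\in S/\gamma}W,
\]
where $c$ runs over the cycles of $\gamma$. Let $P\to\Sigma$ be a pointed
admissible $G$-cover of a stable curve, with monodromies
$\gamma_1,\dots,\gamma_n$ (see \cite{JKK}). The points of $P\times_GS$ over the
$j$-th marked point are labelled by $S/\gamma_j$. With all these points marked,
$P\times_GS$ is a possibly disconnected stable curve. Pulling back the product
of the classes $\Lambda$ of its connected components, we obtain a map from
$\bigotimes_jW_{\gamma_j}$ to the cohomology of the moduli space of pointed
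covers.

These maps are invariant under relabelling and under changing the chosen points
of $P$. Gluing two marked points of $\Sigma$ glues the points above them in
pairs. Forgetting a point with trivial monodromy forgets the $|S|$ points above
it. The axioms of $\Lambda$ therefore show that the maps form a $G$-CohFT, with
the tensor product metric and the unit $1^{\otimes S}$.

By \cite[Section 5]{JKK}, the normalized push-forward of a $G$-CohFT to
$\Mb_{g,n}$ is a CohFT with unit on the invariants, with the metric divided by
$|G|$. Over a smooth curve, this push-forward is the sum over all homomorphisms
from the fundamental group of the punctured curve to $G$, each with weight
$1/|G|$. We denote the resulting CohFT on $W_S$ by $\Lambda^S$. By construction
it is analytic in $\lambda$ near $0$.

We shall compare $\Lambda^S$ with the classes of
\[
F(\lambda,x,y)=\sum_sh_\lambda(x_s,y_s),\qquad
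\omega=\bigwedge_s\,(dx_s\wedge dy_s).
\]
For $\lambda\neq0$ the critical points of $F$ are the maps $p\colon S\to Z$.
Such a map is fixed by $\gamma$ exactly when it is constant on the cycles of
$\gamma$. The corresponding vectors $e_{p,\gamma}=\bigotimes_c\pi_{p(c)}$ form a
basis of $W_\gamma$.

The form $q_0=\sum(x_s^2+y_s^2)$ has the invariant isotropic subspaces
$T_\pm=\{y=\pm\sqrt{-1}\,x\}$, so $\mathrm{Cl}(q_0)=\mathrm{End}(\bigwedge T_+)$.
The action of $\gamma$ on $\bigwedge T_+$ is an even element of this algebra
that conjugates $v$ to $\gamma(v)$. Let $\xi_\gamma\in\det N_\gamma$ be its top
term. The $\xi_\gamma$ are non-zero, they are permuted by $G$, and
$\xi_\gamma\xi_\delta=\xi_{\gamma\delta}$ for the product defined by $q_0$.

\begin{lemma}\label{perm}
Let $\lambda\ne0$. The map $e_{p,\gamma}\mapsto\xi_\gamma\in A_p$ identifies the
Frobenius algebra of $\Lambda^S$ with $A_\lambda$. The $R$-matrix of $\Lambda^S$
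is the restriction to $W_S$ of
\[
R_S(z)=\bigoplus_\gamma\bigotimes_{c\in S/\gamma}R(z/|c|).
\]
\end{lemma}
\begin{proof}
Consider the cover of the sphere with monodromies $\gamma$, $\delta$,
$(\gamma\delta)^{-1}$. The components of $P\times_GS$ correspond to the orbits
$o$ of $\langle\gamma,\delta\rangle$ in $S$. Put
$l_o(\gamma)=|o|-|o/\gamma|$. By the Riemann--Hurwitz formula their genera
satisfy
\[
2g_o-2=-2|o|+l_o(\gamma)+l_o(\delta)+l_o(\gamma\delta).
\]
The value of the $G$-CohFT on three basis vectors is zero unless they have the
same $p$. In that case $p$ is constant on each orbit, and the value is
$\prod_o\Delta_{p(o)}^{g_o-1}$. The pairing of $e_{p,\gamma}$ with
$e_{p,\gamma^{-1}}$ is $\prod_c\Delta_{p(c)}^{-1}$. Hence the trace of
$\Lambda^S$ corresponds to $\theta$, and its product is induced by
\begin{equation}\label{prod}
e_{p,\gamma}\,e_{p,\delta}=\prod_o
\Delta_{p(o)}^{(l_o(\gamma)+l_o(\delta)-l_o(\gamma\delta))/2}\,
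e_{p,\gamma\delta}.
\end{equation}

For each $j\in Z$ choose an isometry $b_j$ from the Hessian form of $h_\lambda$
at $j$ to the standard form on $\C^2$. Then $(\det b_j)^2=\Delta_j$. The map
$\bigoplus_sb_{p(s)}$ is an isometry from $q_p$ to $q_0$ and commutes with
$G_p$, so it intertwines the two Clifford products. It acts on $\det N_\gamma$
by $\prod_o(\det b_{p(o)})^{l_o(\gamma)}$, and similarly for $\delta$ and
$\gamma\delta$. It follows that the $\xi_\gamma$ satisfy \eqref{prod} in $A_p$.
This proves the first claim.

In particular $\Lambda^S$ is semi-simple. By (B) it has an $R$-matrix $R'$,
which we read off from the smooth curves. On a component of degree $d$ of
$P\times_GS$ the class $\kappa_k$ pulls back to $d\kappa_k$, because the
logarithmic canonical bundle is the pull-back of that of $\Sigma$. At the point
over the $j$-th marking labelled by $c$, the class $\psi$ pulls back to
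$\psi_j/|c|$. Only the graph without edges in \eqref{graph} contributes on
smooth curves. So the restriction of $\Lambda^S_{g,2}(a,b)$ to
$\mathcal M_{g,2}$ is a polynomial in $\psi_1,\psi_2,\kappa_1,\kappa_2,\dots$,
and its part involving only $\psi_1$ is
\[
\theta\big(\mathbf h^g\cdot R_S^{-1}(\psi_1)a\cdot b\big),\qquad
\mathbf h=\sum_i\pi_i/\theta(\pi_i)\in A_\lambda .
\]
Givental's formula for $\Lambda^S$ gives the same expression with $R'$ in place
of $R_S$. The classes $\psi_1,\psi_2,\kappa_1,\kappa_2,\dots$ are algebraically
independent in $H^*(\mathcal M_{g,2})$ in a range of degrees that tends to
infinity with $g$ \cite{Mi,Lo}. Since $\mathbf h$ is invertible, $R'=R_S$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}
The fixed locus of $\gamma$ has coordinates $x_c,y_c$ indexed by the cycles, and
the restriction of $F$ to it is $\sum_c|c|\,h_\lambda(x_c,y_c)$. For
$a=\bigotimes a_c\in W_\gamma$ write
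$\sigma(a_c)=[\phi_c(x,y,z)\,dx\wedge dy]$, and put
\[
\sigma_S(a)=\Big[\prod_c\phi_c(x_c,y_c,z/|c|)\ \iota_{\xi_\gamma}\omega\Big]
\in\cH_\gamma .
\]
This map is equivariant and analytic in $\lambda$. Modulo $z$ it identifies
$W_S$ with $H_\lambda$ for every $\lambda$, including $\lambda=0$.

For $\lambda\ne0$ the Gaussian integrals \eqref{sp} factor over the cycles.
Hence $\Phi\circ\sigma_S=R_S^{-1}$ under the identification of Lemma
\ref{perm}. As $R_S$ is symplectic, $\sigma_S$ is a splitting. By Lemma
\ref{perm}, the classes defined by this splitting are those of $\Lambda^S$, and
these are analytic at $\lambda=0$. \qed

\subsection{Proof of Theorem \ref{t1}}
By locality and Lemma \ref{indep}, it is enough to show that $(f,G)$ is
extendable whenever it has a deformation with $B_{ss}\ne\emptyset$.

The representation $V$ has an invariant non-degenerate quadratic form, so it is
the complexification of a real one. Therefore $V\oplus V'\cong\C^S$, where $S$
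is a union of copies of $G$ and $V'$ has an invariant non-degenerate quadratic
form $Q'$. Put
\[
f_1=f+Q'\quad\text{on }\C^S,\qquad
f_2=f_1(x)+\sum_sy_s^2\quad\text{on }\C^S\oplus\C^S.
\]
Then $f_2=f+Q$, where $Q$ is an invariant form on $V'\oplus\C^S$. The group acts
on this space with determinant 1. Let
$\widehat G=G\times_{SO(Q)}\mathrm{Spin}(Q)$. By Lemma \ref{ops}, it suffices to
prove that $(\varepsilon f_2,\widehat G)$ is extendable for some
$\varepsilon\ne0$.

Let $J$ be the Jacobian ideal of $f_1$ and $\mathfrak m$ the maximal ideal.
Choose $r\ge3$ with $\mathfrak m^{r-2}\subset J$. Consider the
$\widehat G$-invariant family
\[
\sum_s(x_s^r-\lambda x_s+y_s^2)+\varepsilon f_1(x).
\]
Its members with $\varepsilon=0$ and $\lambda\ne0$ are Morse. By Theorem
\ref{t3} and Lemma \ref{indep}, its classes extend to a neighborhood of
$(\lambda,\varepsilon)=(0,0)$. Fix a small $\varepsilon\ne0$. By locality, the
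germ at the origin of
\[
\varepsilon f_1(x)+\varphi(x)+\sum_sy_s^2,\qquad\varphi=\sum_sx_s^r,
\]
is extendable.

It remains to remove $\varphi$, which is the usual finite determinacy argument.
The partial derivatives of $\varphi$ lie in $\mathfrak mJ$. By Nakayama's lemma,
the Jacobian ideal of $\varepsilon f_1+c\varphi$ equals $J$ for all $c$. Since
$\varphi\in\mathfrak m^2J$, locally in $c\in[0,1]$ there is an analytic family
of vector fields $v_c$ with coefficients in $\mathfrak m^2$ such that
$v_c(\varepsilon f_1+c\varphi)=-\varphi$. After averaging, the $v_c$ are
invariant. Their flow is an equivariant change of coordinates between
$\varepsilon f_1$ and $\varepsilon f_1+\varphi$. Rescaling the $y_s$, we
conclude that $(\varepsilon f_2,\widehat G)$ is extendable. \qed

\subsection{Proof of Theorem \ref{t2}}
Trivialize $H$ by the frame of Definition \ref{splitting}. Choose a small disc
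centered at $0\in B$ whose boundary circle lies in $B_{ss}$. We first estimate
the terms of \eqref{shift} with $\Omega^t$ in place of $\Omega^0$, for $t$ on
this circle. All constants will be uniform in such $t$ and in $|\tau|\le1$.

By property (2), Cauchy's inequalities in Morse coordinates bound the
coefficients of \eqref{sp}. They give $\|M_k\|\le c^{k+1}k!$. For $y=\tau$, the
vector field \eqref{flow} preserves the relation $w=M\zeta$. Let $M(s)$ be its
formal integral curve starting at $M$. Iterating Lemma \ref{push}, we see that
the $k$-th term of \eqref{shift} is the coefficient of $s^k$ in the graph sum of
$M(s)$.

The series $\mathbf m(s,x)=\sum_kM_k(s)x^k/k!$ satisfies
\[
\partial_s\mathbf m=D\,\partial_x\mathbf m-\partial_x\mathbf m\,C,\qquad
D_{ii}=\frac{(M_0\tau)_i}{(M_0\zeta)_i},\quad C=M_0^TDM_0,\quad
M_0=\mathbf m(s,0),
\]
and $\mathbf m(0,x)$ converges for $|x|<1/c$. This is a Cauchy--Kovalevskaya
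system for $\mathbf m-\mathbf m(0,0)$, except that its coefficients are
evaluated at $x=0$. Setting $x=0$ can only decrease a series with non-negative
coefficients, so the usual majorant dominates the solution. Hence $\mathbf m$
converges and is uniformly bounded for $|s|,|x|\le\delta$, for some $\delta>0$.
After decreasing $\delta$, the numbers $(M_0(s)\zeta)_i$ are bounded away from
$0$.

The graph sum is a polynomial in the inverses of these numbers and in finitely
many $M_k(s)$. Therefore
\[
\frac1{k!}\big\|\pi_*\Omega^t_{g,n+k}(\dots,\tau,\dots,\tau)\big\|
\le c_{g,n}\,\delta^{-k}.
\]
By Theorem \ref{t1} the class on the left is analytic on the whole disc. By the
maximum principle the estimate holds at $t=0$ as well. So \eqref{shift}
converges on $U=\{|\tau|<\delta\}$. The shift of a CohFT with unit is again a
CohFT with unit, and the genus 0 parts define a Frobenius structure on $U$
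\cite{Te,PPZ}.

For a primitive splitting we have $L=0$ and $v(\zeta)=0$. Writing $C_v$ for the
matrix $C$ in the proof of Lemma \ref{closed}, equation \eqref{de} becomes
\[
v(\Omega^t_{g,n})=\pi_*\Omega^t_{g,n+1}(\dots,C_v\zeta).
\]
Since $\nabla$ is flat, the 1-form $v\mapsto C_v\zeta$ is closed. Let $\tau(t)$
be its primitive with $\tau(0)=0$. The classes $\widetilde\Omega^{\tau(t)}$
satisfy the same equations and have the same values at $t=0$. These data
determine all Taylor coefficients, so $\Omega^t=\widetilde\Omega^{\tau(t)}$ near
$0$. In particular $U$ contains semi-simple points, and they are dense in $U$.
At each of them $\widetilde\Omega^\tau$ is given by Givental's formula, by (B).
\qed

\end{document}
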